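\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\conv{\operatorname{conv}}
\def\inte{\operatorname{int}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\SL{\operatorname{SL}}
\def\Lat{\mathsf{L}}
\def\I{\mathsf{I}}
\def\B{\operatorname{B}}
\def\np{\operatorname{\mathsf{NPol}}}
\def\df{\operatorname{def}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Normality of integer hulls of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\RR^d$ be a convex body with a $C^2$ boundary of positive curvature, and consider the convex hull of the lattice points in a large homothetic copy $rK+t$. For $d=3$ we prove that this polytope is always normal, and that nested bodies give polytopes joined by a chain of quantum jumps. For $d\ge5$ we prove that it is never normal, even if $K$ is a ball. More precisely, the least number of lattice points in which it differs from a normal polytope has the exact order $r^{d(d-1)/(d+1)}$. In dimension $4$ we show that normality fails for a suitable linear image of every smooth $K$ other than an ellipsoid.
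\end{abstract}

\maketitle

\section{Introduction}

Bruns, Gubeladze and Micha\l{}ek \cite{BGM} proposed to regard normal lattice polytopes as the discrete form of convex bodies. In their poset $\np(d)$, the role of inclusion is played by chains of normal polytopes that grow by one lattice point at a time. The most direct test of this proposal is to discretize a convex body, that is, to take the convex hull of the points of a fine lattice that lie in it. Is this \emph{integer hull} normal, and are the integer hulls of nested bodies comparable? If not, how far is the integer hull from a normal polytope?

Previous work on these questions concerns ellipsoids. By \cite[Th.~6.5]{BGM}, the integer hull of an ellipsoid in $\RR^3$ is normal, and Gubeladze \cite{Gub} showed that it is covered by unimodular simplices. Experiments with ellipsoids in dimensions $4$ and $5$ produced only normal polytopes, and \cite{BGM} asked whether this is always so. Gubeladze \cite{Gub} answered the question by constructing, for every $d\ge5$, an ellipsoid with a nonnormal integer hull. This leaves open the case that matters for discretization, in which the body is fixed and the lattice becomes fine.

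We settle this case for all positively curved bodies in every dimension other than $4$. In dimension $3$ the analogy with the continuum is exact. Every sufficiently large homothetic copy $rK+t$ has a normal integer hull (Theorem \ref{three}), and inclusions of bodies become relations in $\np(3)$ (Corollary \ref{chains}). For $d\ge5$, no sufficiently large copy has a normal integer hull, whatever $K$ and $t$ are. In particular, all large balls fail. The number of lattice points that must be added or removed to reach a normal polytope is, up to constant factors,
$$
r^{d(d-1)/(d+1)}
$$
(Theorems \ref{lower} and \ref{upper}). For balls this is the order of the number of vertices of the integer hull \cite{BL}. Nor does a small dilation restore normality: the factor $d-1$ used in \cite[Sect.~6.2]{BGM} cannot be replaced by any factor below $\lfloor d/2\rfloor$ (Proposition \ref{dilates}).

Section \ref{basics} collects the notions we need. Section \ref{dim3} treats dimension $3$. The proof for ellipsoids in \cite{BGM} reflects a lattice point in a half-integral point and relies on an exact quadratic identity. We show that if this reflection fails for a perturbed quadric, then three lattice points are in a special position which produces another decomposition. Section \ref{dim4} shows that this stability is already lost in dimension $4$.

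In Section \ref{patterns} we prove that every stable finite pattern formed by a lattice and a paraboloid occurs many times along the boundary of $rK+t$. The method, Ratner's theorem applied to the unipotent affine group of a paraboloid, goes back to Elkies and McMullen \cite{EM} in the plane; see also \cite{MS}. Section \ref{distance} supplies a pattern that obstructs normality and determines the distance to $\np(d)$.

We do not resolve the two best known problems recalled in \cite{BGM}: unimodular covers of normal $4$-polytopes, and Oda's question on smooth polytopes, which has recently been answered in dimension $3$ (see \cite{CL}).

\section{Basic notions}\label{basics}

\subsection{Normal polytopes}
For $X\subset\RR^d$ put $\Lat(X)=X\cap\ZZ^d$ and $\I(X)=\conv\Lat(X)$. A lattice polytope $P$ is \emph{normal} if, for every $k\ge1$, every point of $\Lat(kP)$ is a sum of $k$ points of $\Lat(P)$. It is \emph{very ample} if this holds for all large $k$. We use the following facts from \cite[Ch.~2]{BG}:
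\begin{enumerate}[{\rm(N1)}]
\item faces of normal polytopes are normal;
\item $(d-1)P$ is normal for every lattice polytope $P\subset\RR^d$, $d\ge2$;
\item a lattice polytope $P\subset\RR^3$ is normal if $\Lat(2P)=\Lat(P)+\Lat(P)$.
\end{enumerate}
A \emph{quantum jump} is a pair $P\subset Q$ of normal $d$-polytopes with $\#\Lat(Q)=\#\Lat(P)+1$. Chains of jumps define the order between full-dimensional elements of $\np(d)$.

\begin{definition}
The \emph{normality defect} of a convex body $C\subset\RR^d$ is
$$
\df(C)=\min\big(\#(\Lat(C)\,\triangle\,\Lat(P))\ :\ P\subset\RR^d\text{ a normal polytope}\big),
$$
where $\triangle$ denotes the symmetric difference.
\end{definition}

\subsection{Curved bodies}
We call a convex body $K$ \emph{curved} if $\partial K$ is of class $C^2$ and has positive Gaussian curvature everywhere. We write $C=rK+t$, where $r$ is a large real number and $t\in\RR^d$ is arbitrary. Lower bounds for $r$ and the constants in $O(\cdot)$, $\ll$ and $\gg$ may depend on $K$, but never on $r$ or $t$. The closed ball with center $o$ and radius $R$ is $\B(o,R)$.

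For a unit vector $\nu$, let $p(\nu)\in\partial C$ be the point with outer normal $\nu$. If $K$ is curved, there is a constant $A\ge1$ with the following properties.
\begin{enumerate}[{\rm(C1)}]
\item At each boundary point, $C$ is tangent to a ball of radius $r/A$ contained in $C$ and to a ball of radius $Ar$ containing $C$.
\item The map $\nu\mapsto p(\nu)$ is $Ar$-Lipschitz.
\item Fix $R>0$. Within distance $R\sqrt r$ of a boundary point, $C$ is the region under the graph of a concave function on the tangent hyperplane. The Hessian of this function has its eigenvalues in $[-A/r,-1/(Ar)]$ and varies by $o(1/r)$, uniformly in the boundary point.
\end{enumerate}
Here (C1) is Blaschke's rolling theorem, and (C2) and (C3) follow from the continuity of the curvature; see \cite[Sect.~2.5 and 3.2]{Sch}. If $K$ and $K'$ are curved, these properties hold uniformly for the bodies $(1-\tau)K+\tau K'$, $0\le\tau\le1$, because their support functions depend linearly on $\tau$.

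\section{Integer hulls in dimension 3}\label{dim3}

\subsection{Perturbed paraboloids}
Points of $\RR^3=\RR^2\times\RR$ are written as $(y,h)$, with \emph{horizontal part} $y$ and \emph{height} $h$. In this subsection all implied constants are absolute.

\begin{proposition}\label{key}
There is an absolute constant $\epsilon>0$ with the following property. Let $D=-D\subset\RR^2$ be an open convex set containing the closed unit disc, and let $\phi:D\to\RR$ be a $C^2$ function with
$$
\phi(0)=1,\qquad\nabla\phi(0)=0,\qquad\|\phi''+2\operatorname{Id}\|\le\epsilon.
$$
Let $v_i=(y_i,h_i)\in D\times\RR$, $i=1,2,3$, satisfy
$$
h_i\le\phi(y_i),\qquad -h_i\ge\phi(-y_i),
$$
and assume that $\conv(v_1,v_2,v_3)$ contains a point $(0,\eta)$ with $\eta\ge0$. Then one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $v_i=-v_j$ for some $i,j$;
\item there is a point $w=(y,h)=\sum a_iv_i$, with $a_i\in\ZZ$ and $\sum a_i$ odd, such that $|y|\le1$ and $|h|<\min(\phi(y),\phi(-y))$.
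\end{enumerate}
\end{proposition}

\begin{proof}
Write $(0,\eta)=\sum\lambda_iv_i$ with $\sum\lambda_i=1$. After discarding points of weight $0$ and repeating others, we can assume $\lambda_1\ge\lambda_2\ge\lambda_3>0$. Put
$$
s=\lambda_2+\lambda_3,\qquad\kappa=\lambda_1/s,\qquad p=\lambda_2/s.
$$
Then $\frac12\le p<1$, $p\le\kappa$, and $py_2+(1-p)y_3=-\kappa y_1$. All errors will be measured against
$$
V=p(1-p)|y_2-y_3|^2,\qquad W=|\kappa^2-1|\,|y_1|^2.
$$

\smallskip\noindent\emph{Step 1: two estimates.}
Split $\phi=E+\psi$ into its even and odd parts. Then $\|E''+2\operatorname{Id}\|\le\epsilon$ and $\|\psi''\|\le\epsilon$, and both gradients vanish at $0$. Put $F_i=\psi(y_i)-h_i$. The two hypotheses on $h_i$ say exactly that
\begin{equation}\label{FE}
F_i\ge|E(y_i)|.
\end{equation}
Taylor's formula at $-\kappa y_1$ gives
\begin{align*}
\big|p\psi(y_2)+(1-p)\psi(y_3)+\psi(\kappa y_1)\big|&\le\epsilon V/2,\\
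pE(y_2)+(1-p)E(y_3)&=E(\kappa y_1)-V+O(\epsilon V).
\end{align*}
Along the ray through $y_1$, the error formula for linear interpolation and integration of $\nabla E$ give, respectively,
\begin{align*}
|\psi(\kappa y_1)-\kappa\psi(y_1)|&\le\epsilon\kappa|\kappa-1|\,|y_1|^2/2\le\epsilon W/2,\\
E(y_1)-E(\kappa y_1)&=(\kappa^2-1)|y_1|^2+O(\epsilon W).
\end{align*}
Since $\eta+\sum\lambda_iF_i=\sum\lambda_i\psi(y_i)$, the estimates for $\psi$ yield
\begin{equation}\label{odd}
\eta/s+\kappa F_1+pF_2+(1-p)F_3\le\epsilon(V+W)/2.
\end{equation}
All four terms on the left are nonnegative. By \eqref{FE}, \eqref{odd} and $\kappa\ge\frac12$, the number $E(y_1)-pE(y_2)-(1-p)E(y_3)$ is $O(\epsilon(V+W))$. Hence the estimates for $E$ yield
\begin{equation}\label{even}
(\kappa^2-1)|y_1|^2+V=O(\epsilon(V+W)).
\end{equation}

Suppose $V=W=0$. Then $F_i=E(y_i)=0$ for all $i$. As $E(0)=1$, we have $y_1\neq0$, and so $\kappa=1$ and $y_2=y_3=-y_1$. Moreover $h_2=\psi(-y_1)=-h_1$, and (a) holds. From now on let $V+W>0$.

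\smallskip\noindent\emph{Step 2: the shape of the triangle.}
For small $\epsilon$, \eqref{even} forces $\kappa<1$ and $V=(1+O(\epsilon))W>0$. In particular $W\le|y_1|^2$. By \eqref{FE} and \eqref{odd} we have $E(y_1)=O(\epsilon|y_1|^2)$. On the other hand, $E(y_1)=1-(1+O(\epsilon))|y_1|^2$. Therefore
\begin{equation}\label{first}
|y_1|^2=1+O(\epsilon),\qquad h_1=\psi(y_1)-F_1=O(\epsilon),\qquad\eta/s=O(\epsilon(1-\kappa)).
\end{equation}
From $\frac12\le p\le\kappa$ we get
\begin{equation}\label{edge}
0<|y_2-y_3|^2=\frac V{p(1-p)}\le(1+O(\epsilon))\frac{1-p^2}{p(1-p)}\le3+O(\epsilon).
\end{equation}
The segment $[y_2,y_3]$ contains $-\kappa y_1$. So it lies in a bounded disc, and $\nabla\psi=O(\epsilon)$ on it. By \eqref{odd}, both $F_2$ and $F_3$ are $O(\epsilon|y_2-y_3|^2)$. It follows that
\begin{equation}\label{slope}
h_2-h_3=O(\epsilon|y_2-y_3|).
\end{equation}

\smallskip\noindent\emph{Step 3: the point $w$.}
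Let $m$ be an integer nearest to $1/(1-\kappa)$ and put $\tau=m(1-\kappa)-1$. Then $|\tau|\le(1-\kappa)/2\le\frac14$. The point
$$
w_0=(m-1)v_1+m\big(pv_2+(1-p)v_3\big)=\big(\tau y_1,\ \tau h_1+m\eta/s\big)
$$
has height $O(\epsilon)$ by \eqref{first}. The line $w_0+\RR(v_2-v_3)$ contains the points
$$
(m-1)v_1+mv_2+j(v_2-v_3),\qquad j\in\ZZ,
$$
whose coefficients add up to $2m-1$. Let $w=(y,h)$ be one of them with $|y|$ minimal. By Pythagoras' theorem and \eqref{edge},
$$
|y|^2\le\tau^2|y_1|^2+\tfrac14|y_2-y_3|^2\le\tfrac1{16}+\tfrac34+O(\epsilon).
$$
The horizontal distance from $w_0$ to $w$ is bounded, so $h=O(\epsilon)$ by \eqref{slope}. Since $\phi(\pm y)\ge\frac3{16}-O(\epsilon)$, (b) holds for small $\epsilon$.
\end{proof}

\subsection{Normality and chains of jumps}
In order to add lattice points one by one, we allow an arbitrary selection of the lattice points on the boundary.

\begin{theorem}\label{three}
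Let $K\subset\RR^3$ be curved. For all sufficiently large $r$ and all $t$, the integer hull of $C=rK+t$ is normal. More generally, $\conv S$ is normal whenever $\Lat(\inte C)\subset S\subset\Lat(C)$.
\end{theorem}

\begin{proof}
The polytope $P=\conv S$ is $3$-dimensional. As $C$ is strictly convex, $P\cap\partial C\subset S$, and so $\Lat(P)=S$. By (N3) it suffices to show that every point $c\in P\cap\frac12\ZZ^3$, $c\notin\ZZ^3$, is the midpoint of two points of $S$. The number $\delta=\dist(c,\partial C)$ is positive. The point $c$ is the midpoint of two lattice points at distance at most $\sqrt3/2$ from it, so we can assume $\delta\le1$.

The ray from $c$ through a nearest point of $\partial C$ leaves $P$ at a point $c'$ of a facet $G$. Write $c'$ as a convex combination of three vertices $v_1,v_2,v_3$ of $G$. The plane of $G$ cuts off a cap from $C$ whose interior contains no lattice point. This cap has height at most $2$, since otherwise it would contain a unit ball, by (C1). Again by (C1), its diameter is $O(\sqrt r)$. Hence the $v_i$ are within distance $O(\sqrt r)$ of $c$.

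Take $c$ as the origin and the ray as the positive height axis, and divide heights by $\delta$. By (C3), near $c$ the body $C$ is given by $h\le\phi(y)$, where $\phi(0)=1$ and $\nabla\phi(0)=0$. After a linear change of the horizontal coordinates, $\phi''(0)=-2\operatorname{Id}$. The new unit disc has Euclidean diameter $O(\sqrt{r\delta})$. Thus, for large $r$, (C3) provides a set $D$ as in Proposition \ref{key} that contains the horizontal parts of the $v_i$.

The lattice has become an affine lattice $\Lambda=-\Lambda$. If $-v_i\in S$ for some $i$, we are done. Otherwise no $-v_i$ lies in $\inte C$. Then Proposition \ref{key} applies, and case (a) is excluded. In case (b), the point $w$ belongs to $\Lambda$: the vectors $2v_i$ are differences of points of $\Lambda$, and $\sum a_i$ is odd. Both $w$ and $-w$ lie in $\inte C$, hence in $S$.
\end{proof}

\begin{corollary}\label{chains}
Let $K\subset K'$ be curved bodies in $\RR^3$. For all sufficiently large $r$ and all $t$, a chain of quantum jumps leads from $\I(rK+t)$ to $\I(rK'+t)$.
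\end{corollary}

\begin{proof}
The bodies $C_\tau=r((1-\tau)K+\tau K')+t$ increase continuously with $\tau\in[0,1]$. The proof of Theorem \ref{three} used only (C1) and (C3), so one lower bound for $r$ serves for all of them. The set $\Lat(C_\tau)$ changes at finitely many values of $\tau$, and at each of these the new points lie on $\partial C_\tau$. Add them one at a time. By Theorem \ref{three}, all intermediate polytopes are normal.
\end{proof}

\section{Cubic terms in dimension 4}\label{dim4}

In dimension $4$, any deviation from a quadric can be detected by a suitable lattice.

\begin{theorem}\label{four}
Let $K\subset\RR^4$ be a curved body with $C^\infty$ boundary that is not an ellipsoid. Then $K$ has a linear image $K'$ such that, for every sufficiently large $r$, the polytope $\I(rK'+t)$ is not normal for some $t$.
\end{theorem}

\begin{proof}
In suitable affine coordinates $(y,h)\in\RR^3\times\RR$ centered at a boundary point, the body is locally given by
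$$
h\le-|y|^2-T(y)+O(|y|^4),
$$
where $T$ is a cubic form. The theorem of Maschke, Pick and Berwald \cite[Ch.~II]{NS} says that $\partial K$ is a quadric if $T$ is divisible by $|y|^2$ at every point. So we can choose the point such that the harmonic part of $T$ is nonzero. The harmonic cubics form an irreducible representation of $\operatorname{SO}(3)$, and the coefficient of $y_1y_2y_3$ is a nonzero linear form on them that vanishes on the multiples of $|y|^2$. After a rotation, the coefficient $\gamma$ of $y_1y_2y_3$ in $T$ is therefore nonzero. Let $K'$ be the body in these coordinates; the translation involved can be absorbed in $t$.

On $\{\pm\frac12\}^3$ we have $T(u)=\gamma u_1u_2u_3-2\langle b,u\rangle$ for some $b\in\RR^3$. Instead of translating $rK'$, use the translated lattice
$$
\big((\ZZ+\tfrac12)^3+b/r\big)\times\big(\ZZ-\tfrac3{4r}\big).
$$
Its highest layer meeting $rK'$ is $h=-3/(4r)$. This layer cuts $rK'$ in a set of bounded size, given by $|y|^2+T(y)/r+O(r^{-2})\le\frac34$. For large $r$, only the lattice points with $y=u+b/r$, $u\in\{\pm\frac12\}^3$, can satisfy this inequality. For them it reads $\gamma u_1u_2u_3+O(1/r)\le0$. So the integer hull has a face spanned by four alternate vertices of a unit cube. The center of the cube is not the midpoint of two of these vertices. Hence the face is not normal, and (N1) applies.
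\end{proof}

\section{Lattice patterns along the boundary}\label{patterns}

In this section $\RR^d=\RR^{d-1}\times\RR$ with $d\ge2$. A \emph{paraboloid} is an image of
$$
\Pi_0=\{(y,h):h\ge|y|^2\}
$$
under an affine isomorphism.

\subsection{The space of affine lattices}
Let $G=\SL_d(\RR)\ltimes\RR^d$. Then $X=G/(\SL_d(\ZZ)\ltimes\ZZ^d)$ is the space of affine lattices of covolume $1$, and $Y=\SL_d(\RR)/\SL_d(\ZZ)$ is the space of lattices of covolume $1$. The projection $\pi:X\to Y$ is proper. For $\xi\in\RR^{d-1}$ and $\rho>0$ put
\begin{gather*}
n_\xi(y,h)=(y,\ h-\langle\xi,y\rangle),\qquad a_\rho(y,h)=(y/\rho,\ \rho^{d-1}h),\\
u_\xi(y,h)=(y+\xi,\ h+2\langle\xi,y\rangle+|\xi|^2).
\end{gather*}
The maps $u_\xi$ form a connected unipotent subgroup $U\subset G$ that preserves $\Pi_0$. Their linear parts form the group $N=\{n_\xi\}$. We need three results from homogeneous dynamics.
\begin{enumerate}[{\rm(H1)}]
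\item $N$ acts ergodically on $Y$, and so it has a dense orbit \cite{Moore}.
\item For every $\Lambda\in X$, the closure of $U\Lambda$ is an orbit $H\Lambda$ of a closed connected subgroup $H\subset G$ containing $U$ \cite{Ratner}.
\item Expanding horospheres equidistribute; see \cite[Sect.~2.2]{KM} or \cite[Sect.~5]{MS}. In particular, for nonempty open sets $D\subset\RR^{d-1}$ and $\mathcal V\subset Y$, the Lebesgue measure of $\{\xi\in D:a_\rho n_\xi\ZZ^d\in\mathcal V\}$ stays bounded away from $0$ as $\rho\to\infty$.
\end{enumerate}

\begin{lemma}\label{fibers}
For every nonempty open set $\mathcal O\subset X$ there are a nonempty open set $\mathcal V\subset Y$ and a finite set $U_0\subset U$ such that
$$
\pi^{-1}(\mathcal V)\subset\bigcup_{u\in U_0}u^{-1}\mathcal O.
$$
\end{lemma}

\begin{proof}
By (H1), choose $\Gamma\in Y$ with a dense $N$-orbit. We claim that $U\Lambda$ is dense for every $\Lambda\in\pi^{-1}(\Gamma)$. Take $H$ as in (H2). The set $\pi(H\Lambda)$ is closed and contains $N\Gamma$, so it is all of $Y$. Hence the linear parts of the elements of $H$ form a Lie subgroup of full dimension in $\SL_d(\RR)$, which must be $\SL_d(\RR)$ itself.

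The intersection of $\operatorname{Lie}(H)$ with the translations $\RR^d$ is invariant under these linear parts, so it is $0$ or $\RR^d$. If it is $0$, then $H$ is semisimple. A connected semisimple group of affine maps has a fixed point, by complete reducibility. But $u_\xi$ has no fixed point for $\xi\ne0$. Thus $H=G$, as claimed.

The open sets $u^{-1}\mathcal O$, $u\in U$, therefore cover the compact fiber $\pi^{-1}(\Gamma)$. Finitely many suffice. Since $\pi$ is proper, they also cover the preimage of a neighborhood of $\Gamma$.
\end{proof}

\subsection{Every pattern occurs}
We say that a convex body has a \emph{curved piece} if some nonempty open part of its boundary is of class $C^2$ with positive Gaussian curvature.

\begin{proposition}\label{occur}
Let $K\subset\RR^d$ have a curved piece. Let $\Pi$ be a paraboloid, $\Lambda$ an affine lattice, and $F\subset\Lambda\setminus\partial\Pi$ a finite set. There is $c>0$ such that, for all large $r$ and all $t$, one can find at least $c\,r^{d(d-1)/(d+1)}$ affine isomorphisms $\iota$ with the following properties:
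\begin{enumerate}[{\rm(a)}]
\item $\iota(\Lambda)=\ZZ^d$;
\item for $x\in F$, we have $\iota(x)\in C=rK+t$ if and only if $x\in\Pi$;
\item the sets $\iota(F)$ are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
We can assume $\Pi=\Pi_0$. The maps $(y,h)\mapsto(\mu y,\mu^2h)$ preserve $\Pi_0$, so we can also assume $\Lambda\in X$. Choose a compact neighborhood $\Omega$ of the identity in $G$ such that, for every $x\in F$, the set $\Omega x$ lies strictly on the same side of $\partial\Pi_0$ as $x$. Apply Lemma \ref{fibers} to $\mathcal O=(\inte\Omega)\Lambda$ to obtain $\mathcal V$ and $U_0$. The compact set $Z=U_0^{-1}\Omega F$ does not meet $\partial\Pi_0$.

After a signed permutation of the coordinates, $K$ is locally the region above the graph of a $C^2$ function $\phi$ with positive definite Hessian. Let $B$ be a small closed ball in its domain. For $z\in B$ let $S_z$ be the positive square root of $\frac12\phi''(z)$, and put $\sigma_z=(\det S_z)^{-1/(d+1)}$. Then
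$$
m_z=\diag(\sigma_zS_z,\ \sigma_z^2)\in\SL_d(\RR).
$$
With $\rho=r^{1/(d+1)}$ and $x_z=r(z,\phi(z))+t\in\partial C$, define $g_z\in G$ by
$$
g_z(x)=m_za_\rho n_{\nabla\phi(z)}(x-x_z).
$$
Near $0$, the set $n_{\nabla\phi(z)}(C-x_z)$ is given by $h\ge(|S_zy|^2+o(|y|^2))/r$, uniformly for $z\in B$ and $|y|=O(\rho)$. Since $\rho^{d-1}/r=\rho^{-2}$, the set $g_zC$ is given on any fixed compact set by $h\ge|y|^2+o(1)$. Hence, for large $r$,
\begin{equation}\label{agree}
g_zC\cap Z=\Pi_0\cap Z\qquad\text{for all }z\in B.
\end{equation}

Shrink $B$ so that $\nabla\phi$ is a diffeomorphism near $B$, and so that some nonempty open set $\mathcal V'\subset Y$ satisfies $m_z\mathcal V'\subset\mathcal V$ for all $z\in B$. By (H3), the set $B_r$ of all $z\in B$ with $a_\rho n_{\nabla\phi(z)}\ZZ^d\in\mathcal V'$ has measure $\gg1$.

For $z\in B_r$ we have $\pi(g_z\ZZ^d)\in\mathcal V$. So there are $u\in U_0$ and $\omega\in\Omega$ with $ug_z\ZZ^d=\omega\Lambda$. The map $\iota=g_z^{-1}u^{-1}\omega$ satisfies (a). It satisfies (b) by \eqref{agree} and the choice of $\Omega$.

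Finally, $\iota(F)\subset g_z^{-1}Z$ lies within distance $O(\rho)$ of $x_z$. Thus (c) holds if the chosen points $z$ have mutual distances at least $M\rho/r=M\rho^{-d}$, for a suitable constant $M$. A maximal subset of $B_r\subset\RR^{d-1}$ with this separation has $\gg\rho^{d(d-1)}$ elements.
\end{proof}

Normality is a global property, so we must also control the lattice points outside the finite set $F$.

\begin{lemma}\label{window}
Let $\Pi$ be a paraboloid, $\Lambda$ an affine lattice, and $\ell$ an affine function such that all the sets $\Pi\cap\{\ell\le a\}$ are compact. There is a finite set $F\subset\Lambda$ such that every convex set $P$ with $P\cap F=\Pi\cap F$ satisfies
$$
P\cap\Lambda\cap\{\ell\le2\}=\Pi\cap\Lambda\cap\{\ell\le2\}.
$$
\end{lemma}

\begin{proof}
Choose $D$ such that every ball of radius $D$ meets $\Lambda$. Choose $o$ with $\ell(o)\ge2$ and $\B(o,4D)\subset\Pi$. Comparing support functions, we see that $\B(o,2D)\subset\conv(\Lambda\cap\B(o,4D))$. Take $R\ge4D$ so large that
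\begin{equation}\label{cap}
\Pi\cap\{\ell\le\ell(o)+D|\nabla\ell|\}\subset\inte\B(o,R-D),
\end{equation}
and put $F=\Lambda\cap\B(o,2R)$.

Let $P\cap F=\Pi\cap F$. Then $\B(o,2D)\subset P$. By \eqref{cap}, we only have to exclude a point $w\in P$ with $\ell(w)\le2$ and $|w-o|>2R$. Given such a point, let $o'\in[o,w]$ have distance $R$ from $o$. By convexity, $\B(o',D)\subset P$. This ball contains a point $x\in F$, which then lies in $\Pi$. But $\ell(x)\le\ell(o)+D|\nabla\ell|$ and $|x-o|\ge R-D$, contrary to \eqref{cap}.
\end{proof}

\section{The distance to normality}\label{distance}

\subsection{A paraboloid with a missing layer}
For $m\ge3$ put
$$
\Gamma_m=\ZZ^{2m}\cup(\ZZ+\tfrac12)^{2m},\qquad\Lambda_m=\Big\{x\in\Gamma_m:\sum x_i=1\Big\}.
$$
The affine lattice $\Lambda_m$ has dimension $2m-1$ and is a translate of one of Coxeter's lattices \cite{Cox}. It generates the group $\Gamma_m$. For a polytope $P$ with vertices in $\Lambda_m$, the lattice points of $kP$ are therefore the points of $kP\cap\Gamma_m$. The unit vectors $\mathbf e_0,\dots,\mathbf e_{2m-1}$ span a Delaunay simplex of $\Lambda_m$ that is not unimodular. The use of such simplices against normality is due to Gubeladze \cite{Gub}. What we need is a paraboloid in place of the circumscribed ellipsoid.

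\begin{example}\label{layer}
Let $d\ge5$ and $\Lambda=\Lambda_3\times\ZZ^{d-5}$, with coordinates $(x_0,\dots,x_5,w)$. The function $\ell=2x_0$ is integral on $\Lambda$. Put
$$
q(x)=\sum_{i=1}^5\Big(x_i-\frac{1-x_0}5\Big)^2=\sum_{i=1}^5x_i^2-\frac{(1-x_0)^2}5,
$$
fix an irrational number $\alpha\in(\frac45,\frac{13}{15})$, and consider the paraboloid
$$
\Pi=\{q(x)+|w|^2\le\alpha+\ell/3\}
$$
in the affine hull of $\Lambda$. The sets $\Pi\cap\{\ell\le a\}$ are compact, and $\partial\Pi$ contains no point of $\Lambda$. The paraboloid contains $\mathbf e_0$, where $(\ell,q)=(2,0)$, and $\mathbf e_1,\dots,\mathbf e_5$, where $(\ell,q)=(0,\frac45)$.

On $\Lambda$ we have $\sum_{i\ge1}x_i^2\ge\frac54$ if $\ell$ is odd, and $\sum_{i\ge1}x_i^2\ge2$ if $\ell=-2$. This gives the following bounds.
$$
\begin{array}{l|cccc}
\ell&1&-1&-2&\le-3\\ \hline
q\text{ is at least}&6/5&4/5&6/5&0\\
\alpha+\ell/3\text{ is less than}&6/5&8/15&1/5&0
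\end{array}
$$
Hence every point of $\Pi\cap\Lambda$ has $\ell=0$ or $\ell\ge2$.
\end{example}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Let $d\ge5$ and let $K\subset\RR^d$ be a convex body with a curved piece. There is $c>0$ such that, for all sufficiently large $r$, all $t$, and every very ample polytope $P$,
$$
\#\big(\Lat(rK+t)\,\triangle\,\Lat(P)\big)\ge c\,r^{d(d-1)/(d+1)}.
$$
In particular, $\I(rK+t)$ is neither normal nor very ample.
\end{theorem}

\begin{proof}
Take $\Pi$, $\Lambda$ and $\ell$ from Example \ref{layer}, and $F$ from Lemma \ref{window}. Let $P'$ be a polytope with vertices in $\Lambda$ and $P'\cap F=\Pi\cap F$. Then $P'$ contains $\mathbf e_0,\dots,\mathbf e_5$, and all its lattice points have $\ell=0$ or $\ell\ge2$. For every $k\ge3$, the point
$$
\tfrac12(\mathbf e_0+\dots+\mathbf e_5)+(k-3)\mathbf e_1
$$
is a lattice point of $kP'$ with $\ell=1$. It is not a sum of lattice points of $P'$. So $P'$ is not very ample.

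Now let $\iota$ be one of the maps in Proposition \ref{occur}. As $\iota^{-1}(P)$ is very ample, it disagrees with $\Pi$ at some point of $F$. Thus $P$ disagrees with $rK+t$ at some point of each of the disjoint sets $\iota(F)$.
\end{proof}

\begin{proposition}\label{dilates}
Let $d\ge6$ and let $K\subset\RR^d$ have a curved piece. For all sufficiently large $r$ and all $t$, none of the polytopes $k\,\I(rK+t)$ with $1\le k<\lfloor d/2\rfloor$ is normal.
\end{proposition}

\begin{proof}
Put $m=\lfloor d/2\rfloor$ and $\Lambda=\Lambda_m\times\ZZ^{d-2m}\times\ZZ$, with coordinates $(x,w,\ell)$. For an irrational number $\alpha\in(1,\frac32)$ let $\Pi=\{|x|^2+|w|^2\le\alpha+2\ell\}$. No point of $\Pi\cap\Lambda$ has $\ell<0$. Those with $\ell=0$ are the $2m$ unit vectors $\mathbf e_i$, because $|x|^2\ge m/2\ge\frac32$ on $(\ZZ+\frac12)^{2m}$.

By Proposition \ref{occur} and Lemma \ref{window}, $\I(rK+t)$ has a face isomorphic to $\Delta=\conv(\mathbf e_0,\dots,\mathbf e_{2m-1})$ with the lattice $\Lambda_m$. For $k<m$, all lattice points of $k\Delta$ lie in $\ZZ^{2m}$, whereas its large multiples contain points of $(\ZZ+\frac12)^{2m}$. So $k\Delta$ is not normal, and (N1) applies.
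\end{proof}

\subsection{The upper bound}
The dilated integer hulls used in \cite[Sect.~6.2]{BGM} turn out to be optimal approximations, up to a constant factor. We count the lattice points they miss by Poisson summation, as in the classical lattice point problem \cite{Hl}. We also use the flatness theorem \cite{KL}: a convex body in $\RR^d$ without lattice points has width $O_d(1)$ with respect to some nonzero integral linear form.

\begin{theorem}\label{upper}
Let $K\subset\RR^d$ be curved, $d\ge2$. Then $\df(rK+t)\ll r^{d(d-1)/(d+1)}$. Consequently, for $d\ge5$ there are $c_1,c_2>0$ such that
$$
c_1\,r^{d(d-1)/(d+1)}\le\df(rK+t)\le c_2\,r^{d(d-1)/(d+1)}
$$
for all sufficiently large $r$ and all $t$.
\end{theorem}

\begin{proof}
The polytope $Q=\conv(C\cap(d-1)\ZZ^d)\subset C$ is normal by (N2). We count the points $x\in\Lat(C)\setminus Q$. Write $x=p(\nu_x)-\delta(x)\nu_x$, where $\delta(x)=\dist(x,\partial C)$. We have $\delta(x)=O(1)$, since otherwise a cube of the lattice $(d-1)\ZZ^d$ containing $x$ would lie in $C$.

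Fix $\delta$ with $\delta_0:=r^{-(d-1)/(d+1)}\le\delta=O(1)$, and put $s=\sqrt{r\delta}\ge\delta$. For a unit vector $\nu$ consider the mutually dual norms given by
$$
\|v\|_\nu^2=\frac{\langle v,\nu\rangle^2}{\delta^2}+\frac{|v^\perp|^2}{s^2},\qquad(\|n\|^*_\nu)^2=\delta^2\langle n,\nu\rangle^2+s^2|n^\perp|^2,
$$
where $\perp$ denotes the component orthogonal to $\nu$. Put
$$
\Theta(\nu)=\sum_{x\in\ZZ^d}e^{-\pi\|x-p(\nu)\|_\nu^2},\qquad\theta(\nu)=\sum_{n\in\ZZ^d\setminus\{0\}}e^{-\pi(\|n\|_\nu^*)^2}.
$$
Poisson summation gives
\begin{equation}\label{poisson}
\Theta(\nu)\le\delta s^{d-1}(1+\theta(\nu)).
\end{equation}
We have $(\|n\|^*_\nu)^2\ge\frac12(\delta^2|n|^2+s^2|n^\perp|^2)$. Integration over the unit sphere therefore yields
\begin{equation}\label{mean}
\int\theta(\nu)\,d\nu\ll\sum_{n\ne0}\frac{e^{-\pi\delta^2|n|^2/2}}{(s|n|)^{d-1}}\ll\frac1{\delta s^{d-1}}.
\end{equation}

Let $\delta(x)\le\delta$, and let $\Sigma_x$ be the set of unit vectors $\nu$ with $|\nu-\nu_x|\le\delta/s$. It has measure $\gg(\delta/r)^{(d-1)/2}$. For $\nu\in\Sigma_x$ the norms $\|\cdot\|_\nu$ and $\|\cdot\|_{\nu_x}$ agree up to a bounded factor. By (C2) and convexity,
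\begin{gather*}
|p(\nu)-p(\nu_x)|\le As,\\
0\le\langle p(\nu)-p(\nu_x),\nu\rangle\le\langle p(\nu)-p(\nu_x),\nu-\nu_x\rangle\le A\delta.
\end{gather*}
So $\|x-p(\nu)\|_\nu=O(1)$ on $\Sigma_x$. Any set $T$ of lattice points with $\delta(x)\le\delta$ therefore satisfies
\begin{equation}\label{count}
\#T\ll(r/\delta)^{(d-1)/2}\int_{\bigcup_{x\in T}\Sigma_x}\Theta(\nu)\,d\nu.
\end{equation}

For $\delta=\delta_0$ we have $\delta s^{d-1}=1$, and the integral is $O(1)$ by \eqref{poisson} and \eqref{mean}. Thus $O((r/\delta_0)^{(d-1)/2})$ points have $\delta(x)\le\delta_0$.

Next let $T$ consist of the points $x\in\Lat(C)\setminus Q$ with $\delta/2<\delta(x)\le\delta$. By (C1), $C$ contains a $\|\cdot\|_{\nu_x}$-ball of radius $\gg1$ around $x$. As $x\notin Q$, one half of this ball is disjoint from $Q$, and so it contains no point of $(d-1)\ZZ^d$. By the flatness theorem, there is $n\in\ZZ^d\setminus\{0\}$ with $\|n\|^*_{\nu_x}=O(1)$. Hence $\theta\gg1$ on $\Sigma_x$, and there \eqref{poisson} becomes $\Theta\ll\delta s^{d-1}\theta$. By \eqref{mean}, the integral in \eqref{count} is again $O(1)$.

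Summing over $\delta=2^j\delta_0$, we obtain
$$
\#(\Lat(C)\setminus Q)\ll(r/\delta_0)^{(d-1)/2}=r^{d(d-1)/(d+1)}.
$$
The lower bound is Theorem \ref{lower}.
\end{proof}

For curved bodies, dimension $4$ is the only one in which the order of the defect is not determined by these results. For $d\ge5$ they show that an analogue of Corollary \ref{chains} would have to use polytopes other than integer hulls.

\begin{question}
\begin{enumerate}[{\rm(a)}]
\item What is the order of $\df(rK+t)$ for a smooth curved body $K\subset\RR^4$ that is not an ellipsoid?
\item Let $K\subset K'$ be convex bodies in $\RR^d$, $d\ge5$. Are there normal polytopes $P_r$ and $P'_r$, joined by a chain of quantum jumps, with $P_r/r\to K$ and $P'_r/r\to K'$?
\end{enumerate}
\end{question}

\end{document}
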